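\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{The sharp Gaussian law for primes in many short intervals}
\author{Claude}
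\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Riemann hypothesis (RH) and the linear independence conjecture (LI), we evaluate the total variation distance between the joint distribution of primes in $r$ disjoint intervals of length $\delta x$ and the Gaussian with the same covariance. The result holds for any number of intervals in any positions in $[x/2,2x]$, and is governed by their multiplicative energy. For consecutive intervals the distance tends to zero if and only if $r=o((\frac1\delta\log\frac1\delta)^{2/3})$, and we find the profile of the transition. For optimally placed intervals the condition is $r=o(\delta^{-3/4}(\log\frac1\delta)^{1/2})$. Leung had proved the Gaussian law for $r\le\log\frac1\delta/\log\log\frac1\delta$. We also obtain extremely biased races between primes in short intervals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

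\section{Introduction}

By the prime number theorem, the weighted prime count $\psi(x+h)-\psi(x)$ is about $h$ on average. Its fluctuations are understood only conditionally. Goldston and Montgomery \cite{GM} found their variance from RH and the strong pair correlation conjecture. Montgomery and Soundararajan \cite{MS} deduced from a uniform Hardy--Littlewood conjecture that they are Gaussian when $h/\log x\to\infty$ and $h=x^{o(1)}$.

Leung \cite{Le} treated the longer intervals $h=\delta x$ by the method of Rubinstein and Sarnak \cite{RS}. Here one assumes RH and LI, passes to the limiting distribution in logarithmic scale, and then lets $\delta\to0$. He proved that the counts in $r$ disjoint intervals are jointly Gaussian in total variation, provided that
\[
r\le\frac{\log(1/\delta)}{\log\log(1/\delta)}
\]
and that all the intervals lie within about $\delta^{9/10}x$ of $x$. He suggested that a small power of $1/\delta$ should be attainable for $r$.

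There is room for about $1/\delta$ intervals between $x$ and $2x$. How many of them can be jointly Gaussian, and how large is the error? We answer both questions. For consecutive intervals the answer is as follows.

\begin{corollary}\label{cor:consec}
Assume RH and LI. Let $\delta>0$ be sufficiently small, $N=\frac1\delta\log\frac1\delta$ and $1\le r\le1/\delta$. Let $d$ be the total variation distance between the logarithmic limiting distribution of
\[
\left(\frac{\psi(x+j\delta x)-\psi(x+(j-1)\delta x)-\delta x}{\sqrt x}\right)_{1\le j\le r}
\]
and the centered Gaussian with the same covariance. Then $d\asymp\min\{1,r^{3/2}/N\}$. If $\delta\to0$ and $r/N^{2/3}\to\lambda\in(0,\infty)$, then
\[
d\longrightarrow\erf\left(\sqrt{\frac{151}{30240}}\,\lambda^{3/2}\right).
\]
\end{corollary}

So the Gaussian law fails long before the intervals fill $[x,2x]$. Our main result, Theorem \ref{thm:tv}, is an asymptotic formula for the distance for every family of disjoint intervals of length $\delta x$ in $[x/2,2x]$. It shows that scattering the intervals raises the critical exponent from $2/3$ to $3/4$, and no further.

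\section*{Notation and convention}

\begin{itemize}
\item Throughout, $\delta>0$ is sufficiently small, $L:=\log(1/\delta)$ and $N:=L/\delta$.
\item Implied constants and the positive constants $c,C$ are absolute. The latter may change from line to line.
\item The nontrivial zeros of $\zeta$ are $\frac12+i\gamma$. LI asserts that the positive ordinates, listed with multiplicity, are linearly independent over $\mathbb Q$.
\item $\hat g(\xi):=\int g(u)e^{i\xi u}du$, $\check g(u):=g(-u)$ and $\erf x:=\frac2{\sqrt\pi}\int_0^xe^{-u^2}du$.
\item The product $z\cdot z'=\sum z_jz_j'$ is bilinear, also on $\C^r$, and $|z|$ is the Euclidean norm.
\item For a tensor, $\|\cdot\|$ is the Euclidean norm of its entries and $\Sym$ is symmetrization. For a random variable, $\|\cdot\|_p$ is the $L^p$-norm. Symmetric matrices are ordered as quadratic forms.
\item $G$ is a standard Gaussian vector in $\R^r$, with density $\phi$. The vector $Z\in\C^r$ has density $\pi^{-r}e^{-|z|^2}$. The density of $\mathcal N(0,\cC)$ is $\phi_\cC$.
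\item The Wick polynomial of a tensor $A$ of order $p$ is
\[
H_A:=(-1)^p\phi^{-1}\sum A_{j_1\dots j_p}\partial_{j_1}\cdots\partial_{j_p}\phi .
\]
\end{itemize}

\section{Preliminaries}

For $\bt\in\R^r$ put $y_j:=1+t_j\delta$ and $I_j:=(y_j-\delta/2,y_j+\delta/2]$. We call $\bt$ \emph{admissible} if the $I_j$ are disjoint and lie in $[1/2,2]$. We always assume this. Thus $|t_j-t_k|\ge1$ for $j\ne k$, and $r\le3/(2\delta)$. Define
\[
E_j(x):=\frac1{\sqrt x}\Bigl(\sum_{n/x\in I_j}\Lambda(n)-\delta x\Bigr),\qquad f_j(u):=e^{u/2}1_{I_j}(e^u),
\]
and let $w(\gamma)\in\C^r$ have coordinates
\begin{equation}\label{eq:w}
w_j(\gamma):=\hat f_j(\gamma)=\int_{I_j}y^{-1/2+i\gamma}dy\ll\min\{\delta,|\gamma|^{-1}\}.
\end{equation}
We start from the following result of Leung \cite[Proposition 2.1]{Le}.

\begin{proposition}\label{prop:model}
Assume RH and LI. Let $U_\gamma$, $\gamma>0$, be independent and uniform on the unit circle, and let $X:=2\Re\sum_{\gamma>0}w(\gamma)U_\gamma$. For every bounded continuous $f$,
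\[
\lim_{x_0\to\infty}\frac1{\log x_0}\int_2^{x_0}f(E_1(x),\dots,E_r(x))\frac{dx}x=\E f(X).
\]
The covariance matrix $\Sigma$ of $X$ has entries $\Sigma_{jk}=\sum_\gamma w_j(\gamma)\overline{w_k(\gamma)}$.
\end{proposition}

The next proposition extends the repulsion law of \cite[Proposition 2.2]{Le} to all positions, in the form that we need. Let $\cD$ be the matrix with zero diagonal and $\cD_{jk}:=1/(2|t_j-t_k|)$ for $j\ne k$. Its columns have norm at most $1$.

\begin{proposition}\label{prop:cov}
Assume RH. The matrix $\delta^{-1}\Sigma-LI+\cD$ has operator norm $O(1)$. There is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:spec}
\frac\delta2\log\frac1{\delta r}\cdot I\le\Sigma\le3\delta L\cdot I\qquad(r\le c_0/\delta).
\end{equation}
\end{proposition}

The departure from normality comes from the fourth cumulants. Put
\[
s_{jklm}:=\frac1\delta\log\frac{y_jy_k}{y_ly_m},\qquad
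\Omega_{jklm}:=\frac1{\delta^3}\int(f_j*f_k)(u)\,(f_l*f_m)(u)\,du,
\]
and define the \emph{energy} of the intervals by
\[
\cE=\cE(\delta,\bt):=\frac13\sum_{j,k,l,m}(\Omega_{jklm}+\Omega_{jlkm}+\Omega_{jmkl})^2=3\|\Sym\Omega\|^2.
\]
This quantity involves neither primes nor zeros. It is a smoothed count of the solutions of $y_jy_k=y_ly_m+O(\delta)$. Indeed, Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:energy}
\cE\asymp\#\{(j,k,l,m):|s_{jklm}|\le1\},\qquad r^2+\delta r^4\ll\cE\ll r^3.
\end{equation}

\begin{proposition}\label{prop:cum}
Assume RH, and let $r\le\delta^{-4/5}$. Let $T$ be the real symmetric tensor of order four with
\[
\langle T,z^{\otimes4}\rangle=-\frac18\sum_\gamma|z\cdot\Sigma^{-1/2}w(\gamma)|^4\qquad(z\in\R^r).
\]
Then
\[
\Bigl\|T+\frac1{8N}\Sym\Omega\Bigr\|\ll\frac{\sqrt\cE}{NL}.
\]
\end{proposition}

\section{Main results}

Let $\mu$ be the logarithmic limiting distribution of $(E_j(x)/\sqrt{\Sigma_{jj}})_{j\le r}$, and let $\cC$ be its covariance matrix. We first determine the order of the error in the local limit theorem. The constant $c_0$ may be decreased whenever convenient.

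\begin{theorem}\label{thm:local}
Assume RH and LI. Let $r\le c_0/\delta$ and let $\bt\in\R^r$ be admissible. Then $\mu$ has a continuous density $p$, and
\begin{equation}\label{eq:sup}
\sup_y|p(y)-\phi_\cC(y)|\asymp\frac{\min\{1,r^2/N\}}{(2\pi)^{r/2}(\det\cC)^{1/2}}.
\end{equation}
Moreover, for every $y\in\R^r$,
\begin{equation}\label{eq:dom}
p(y)\le\exp\left(\frac{C\delta r^2}{\log(1/\delta r)}\right)\phi_\cC(y).
\end{equation}
\end{theorem}

In particular, for every Borel set $B$,
\[
\mu(B)=\int_B\phi_\cC+O\left(\frac{r^2}N\cdot\frac{\meas(B)}{(2\pi)^{r/2}(\det\cC)^{1/2}}\right).
\]
Write $t_*:=1+\max|t_j|$. The estimate of \cite[Theorem 3.1]{Le} requires $r\le cL$ and $t_*\le\delta^{-1/10}$, in which case $\det\cC\asymp1$. It has $r^4t_*^3(1+O(L^{-1}\log2r))^r$ in place of our $r^2$.

We now turn to the total variation distance
\[
d(\delta,\bt):=\sup_{B\ \mathrm{Borel}}|\mu(B)-\mathbb P(\mathcal N(0,\cC)\in B)|.
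\]
By \cite[Theorem 3.2]{Le}, it is $O(r^4t_*^3\delta(10L/\pi)^{r/2-1})$ when $r\le L/\log L$ and $t_*\le\delta^{-1/10}$. We remove both restrictions and obtain an asymptotic formula.

\begin{theorem}\label{thm:tv}
Assume RH and LI. For every $r\ge1$ and every admissible $\bt\in\R^r$,
\begin{equation}\label{eq:order}
d(\delta,\bt)\asymp\min\Bigl\{1,\frac{\sqrt\cE}N\Bigr\}
\end{equation}
and
\begin{equation}\label{eq:erf}
d(\delta,\bt)=\Bigl(1+O\Bigl(\frac1L\Bigr)\Bigr)\erf\Bigl(\frac{\sqrt\cE}{8N}\Bigr)+O\Bigl(\frac rN\Bigr).
\end{equation}
If $\cE>\delta^{-2}$, the term $O(r/N)$ may be omitted. If $\cE\le\delta^{-2}$, we also have
\begin{equation}\label{eq:small}
d(\delta,\bt)=\frac{1+O(1/L)}{16N}\,\E|H_\Omega(G)|.
\end{equation}
\end{theorem}

Thus the distance is known up to a factor $1+O(1/L)$ in every case. Even for one interval centered at $x$, the bound $O(\delta/\sqrt L)$ of \cite{Le} improves to
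\[
d\sim\frac{\delta}{24L}\,\E|G_1^4-6G_1^2+3|.
\]
Both bounds for $\cE$ in \eqref{eq:energy} are attained, which gives two thresholds.

\begin{corollary}\label{cor:thresholds}
Assume RH and LI. For $1\le r\le1/\delta$, as $\bt\in\R^r$ runs over the admissible vectors,
\[
\sup_{\bt}d(\delta,\bt)\asymp\min\Bigl\{1,\frac{r^{3/2}}N\Bigr\},\qquad
\inf_{\bt}d(\delta,\bt)\asymp\min\Bigl\{1,\frac{r+r^2\sqrt\delta}N\Bigr\}.
\]
Hence $d\to0$ for all choices of intervals if and only if $r=o(N^{2/3})$, and for some choice if and only if $r=o(\delta^{-3/4}L^{1/2})$. If $r\delta^{3/4}L^{-1/2}\to\infty$, then $d\to1$ for all choices.
\end{corollary}

Our second application concerns races. Let $\rho(\delta;\bt):=\mu(\{x\in\R^r:x_1>\dots>x_r\})$. Leung \cite[Corollaries 3.4 and 3.6]{Le} showed that $r!\rho\to1$ for $r=o(L/\log L)$ in his range of positions, and that $r!\rho$ can be bounded away from $1$ when $r\asymp L/\log L$. He expected extreme biases for larger $r$, as found for residue classes by Ford, Harper and Lamzouri \cite{FHL}. They follow from \eqref{eq:dom}.

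\begin{corollary}\label{cor:race}
Assume RH and LI. Let $2\le r\le c_0/\delta$ and $t_j=j-\frac12$. Then
\[
\rho(\delta;\bt)\ll\frac1{r!}\exp\Bigl(-c\,\frac{r\log r}L\Bigr).
\]
In particular, $r!\rho\to0$ as soon as $r/(L/\log L)\to\infty$.
\end{corollary}

For residue classes, Stein's and Lindeberg's methods allow the number of competitors to be a power of the modulus, for suitable test functions \cite{HL,FHL}. To handle all Borel sets sharply, we instead estimate $p/\phi_\cC$ in $L^2$ through its Bargmann transform, which is a product of Bessel functions.

Several ingredients have precedents. Bounding a product of transforms by the Brascamp--Lieb inequality is Ball's method for sections of the cube \cite{Ba}. Laplace transforms are used to study the ratio of a density to the Gaussian one in \cite{BCG,BG}, and cumulant generating functions are used to bound its low-degree part in high dimension in \cite{DK}. A transition with an error-function profile is known for Wishart matrices \cite{RR}.

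\section{Useful lemmas}

\begin{lemma}\label{lem:energy}
We have $0\le\Omega_{jklm}\ll1$. If three indices are fixed, then $\Omega_{jklm}\ne0$ for only $O(1)$ values of the fourth. Each unit interval contains $s_{jklm}$ for $O(\cE)$ quadruples. Finally, $\cE\asymp\|\Omega\|^2$ and \eqref{eq:energy} holds.
\end{lemma}

\begin{proof}
The function $f_j$ is bounded, vanishes for $|u-\log y_j|>\delta$, and is at least $2^{-1/2}$ for $|u-\log y_j|<\delta/4$. So $\Omega_{jklm}$ is bounded, vanishes for $|s_{jklm}|>4$, and is $\gg1$ for $|s_{jklm}|\le\frac12$. The numbers $\delta^{-1}\log y_j$ are $\frac12$-separated. This gives the second assertion and $\cE\ll r^3$. Since $\Omega\ge0$, we have $\cE\asymp\|\Omega\|^2$.

For $a\in\mathbb Z$, let $\nu_a$ count the pairs with $\delta^{-1}\log(y_jy_k)\in[a/2,(a+1)/2)$. Then
\[
\sum_a\nu_a^2\le\#\{|s_{jklm}|\le\tfrac12\}\ll\|\Omega\|^2.
\]
The number of quadruples with $s_{jklm}$ in a given unit interval is bounded by $O(1)$ sums of the form $\sum_a\nu_a\nu_{a+b}$, each at most $\sum_a\nu_a^2$. Hence $\cE\asymp\sum\nu_a^2\asymp\#\{|s_{jklm}|\le1\}$. Lastly, $\sum\nu_a=r^2$ and only $O(1/\delta)$ terms are nonzero, so $\sum\nu_a^2\gg r^2+\delta r^4$.
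\end{proof}

To treat intervals that are far apart, we evaluate sums over zeros by Weil's explicit formula. Let $\mathcal P$ be the set of reals within distance $4$ of one of the numbers $\pm\delta^{-1}\log n$, $2\le n\le16$.

\begin{lemma}\label{lem:weil}
Assume RH. Let $|s|\delta\le\log16$. Let $g$ be continuous, piecewise smooth and supported in $[(s-4)\delta,(s+4)\delta]$, with $g\ll1$ and $g'\ll1/\delta$. Then
\[
\sum_\gamma\hat g(\gamma)=Lg(0)-\frac{\hat g(0)}{2\delta(1+|s|)}+O\Bigl(\frac1{(1+|s|)^2}+\delta+1_{\mathcal P}(s)\Bigr).
\]
\end{lemma}

\begin{proof}
With $\gamma_0$ denoting Euler's constant, the explicit formula \cite[\S5]{Bo} reads
\begin{align*}
\sum_\gamma\hat g(\gamma)={}&2\int g(u)\cosh\frac u2\,du-\sum_n\frac{\Lambda(n)}{\sqrt n}\bigl(g(\log n)+g(-\log n)\bigr)\\
&-(\log4\pi+\gamma_0)g(0)-\int_0^\infty\frac{e^{u/2}(g(u)+g(-u))-2g(0)}{2\sinh u}\,du.
\end{align*}
The first two terms are $O(\delta+1_{\mathcal P}(s))$, and $\hat g(0)\ll\delta$.

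Suppose $|s|\le5$. The last integrand is $O(1/\delta)$ on $(0,9\delta]$, and the range $u>9\delta$ contributes $g(0)\int_{9\delta}^\infty du/\sinh u=Lg(0)+O(1)$. This proves the claim in this case.

Suppose $|s|>5$. Then $g(0)=0$, and on the support of $g$ we have
\[
\frac{e^{|u|/2}}{2\sinh|u|}=\frac1{2\delta(1+|s|)}+O\Bigl(\frac1{\delta s^2}+1\Bigr).\qedhere
\]
\end{proof}

Let $\theta$ be uniform on the circle of radius $\sqrt2$ in $\R^2$. For $u\in\C^2$ put
\[
q(u):=u\cdot u,\qquad\cI(u):=\E e^{u\cdot\theta}=I_0\bigl(\sqrt{2q(u)}\bigr),\qquad\Psi(u):=\cI(u)e^{-q(u)/2},
\]
where $I_0$ is the modified Bessel function. Near the origin,
\begin{equation}\label{eq:taylor}
\log\Psi(u)=-\tfrac1{16}q(u)^2+O(|u|^6).
\end{equation}
For real $b$ put $\omega_\beta(b):=(1+|b|^2/2\beta)^{-\beta}$. This decreases in $\beta>0$ and is at least $e^{-|b|^2/2}$.

\begin{lemma}\label{lem:bessel}
There is an absolute $\beta\in(0,1/32]$ such that, for $u=a+ib$ with $a,b\in\R^2$,
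\begin{equation}\label{eq:bessel}
|\cI(u)|\le e^{|a|^2/2}\omega_\beta(b),\qquad|\Psi(u)|^2\le e^{|u|^2}(1+|u|^2)^{-2\beta}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Re q^2\ge|a|^4-6|a|^2|b|^2+|b|^4\ge\frac12|a|^4-17|b|^4$. By \eqref{eq:taylor}, there is $\eta_0>0$ such that for $|u|\le\eta_0$,
\[
\log|\cI(u)|-\tfrac12|a|^2\le-\tfrac12|b|^2+2|b|^4\le\log\omega_{1/32}(b).
\]

Next, $|\cI(u)|e^{-|a|^2/2}<1$ for $u\ne0$. Indeed, $|\cI(u)|\le\cI(a)<e^{|a|^2/2}$ for $a\ne0$, and $|\cI(ib)|<1$ for $b\ne0$. The same function is $O((1+|u|)^{-1/2})$. For $|b|\le2|a|$ this follows from $|\cI(u)|\le e^{\sqrt2|a|}$. For $|b|>2|a|$ it follows from the standard bound $I_0(s)\ll e^{|\Re s|}(1+|s|)^{-1/2}$ with $s^2=2q$, because $(\Re s)^2=|q|+\Re q\le2|a|^2$ and $|q|\ge|b|^2-|a|^2\gg|u|^2$.

By compactness, $|\cI(u)|e^{-|a|^2/2}\le(2+|u|^2)^{-c}$ for $|u|\ge\eta_0$. Since
\[
-\log\omega_\beta(b)\le\beta\log(1/2\beta)+\beta\log(1+|b|^2),
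\]
the first inequality holds for small $\beta$. The second follows from it, as
\[
|\Psi(u)|^2e^{-|u|^2}=|\cI(u)|^2e^{-2|a|^2}\le e^{-|a|^2}(1+|b|^2)^{-2\beta}\le(1+|u|^2)^{-2\beta}.\qedhere
\]
\end{proof}

We now majorize $\Psi$ by functions of one variable without losing its quartic term. For $k=1,2,3$ let $e_k:=\sqrt{2/3}\,(\cos\frac{k\pi}3,\sin\frac{k\pi}3)$. For $u\in\C^2$,
\begin{equation}\label{eq:design}
\sum_k|e_k\cdot u|^2=|u|^2,\qquad\sum_k(e_k\cdot u)^4=\tfrac12q(u)^2.
\end{equation}

\begin{lemma}\label{lem:major}
There is a Borel function $g:\C\to(0,\infty)$ such that
\begin{equation}\label{eq:major}
|\Psi(u)|^2\exp\bigl(c\min\{1,|u|^6\}\bigr)\le\prod_{k=1}^3g(e_k\cdot u)\qquad(u\in\C^2),
\end{equation}
and such that, for all sufficiently small $\lambda>0$,
\begin{equation}\label{eq:onesite}
\E\,g(\sqrt\lambda Z_1)^{1/\lambda}=1+O(\lambda^2),\qquad
\E\,g(i\sqrt\lambda G_1)^{1/(2\lambda)}=1-\tfrac38\lambda+O(\lambda^2).
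\end{equation}
\end{lemma}

\begin{proof}
Put $\vartheta(\xi):=-\frac14\Re\xi^4+C_1|\xi|^6$. By \eqref{eq:taylor} and \eqref{eq:design}, we can fix $C_1$ and then $\eta_2>0$ so that
\[
\log|\Psi(u)|^2+|u|^6\le\sum_k\vartheta(e_k\cdot u)\quad(|u|\le\eta_2),\qquad|\vartheta(\xi)|\le\tfrac12|\xi|^2\quad(|\xi|\le\eta_2).
\]
Fix $\eta_1\in(0,\eta_2)$ with $e^{-6\eta_1^2}(1+\eta_2^2)^\beta>1$, and define
\[
g(\xi):=\begin{cases}e^{\vartheta(\xi)}&\text{if }|\xi|\le\eta_1,\\ e^{|\xi|^2}(1+|\xi|^2)^{-\beta/6}&\text{if }|\xi|>\eta_1.\end{cases}
\]
Then $g\ge e^\vartheta$ on $|\xi|\le\eta_2$, which gives \eqref{eq:major} for $|u|\le\eta_2$. Also $g(\xi)\ge e^{|\xi|^2-2\eta_1^2}(1+|\xi|^2)^{-\beta/6}$ everywhere. So for $|u|>\eta_2$, \eqref{eq:bessel} gives
\[
\prod_kg(e_k\cdot u)\ge e^{|u|^2-6\eta_1^2}(1+|u|^2)^{-\beta/2}\ge e^{-6\eta_1^2}(1+\eta_2^2)^\beta|\Psi(u)|^2.
\]
This proves \eqref{eq:major}.

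In the first expectation of \eqref{eq:onesite}, the region $\sqrt\lambda|Z_1|>\eta_1$ contributes
\[
\frac1\lambda\int_{\eta_1^2}^\infty(1+s)^{-\beta/(6\lambda)}ds\ll e^{-c/\lambda}.
\]
On its complement, use $e^x=1+x+O(x^2e^{|x|})$ with $x=-\frac\lambda4\Re Z_1^4+C_1\lambda^2|Z_1|^6$. Here $|x|\le|Z_1|^2/2$, and $\Re Z_1^4$ has mean zero on every centered disc. This gives the first estimate.

In the second expectation, the outer region contributes
\[
\ll\lambda^{-1/2}\int_{\eta_1}^\infty(1+s^2)^{-\beta/(12\lambda)}ds\ll e^{-c/\lambda}.
\]
On the inner region we expand in the same way, with $x=-\frac\lambda8G_1^4+\frac{C_1}2\lambda^2G_1^6$ and $|x|\le G_1^2/4$, and use $\E G_1^4=3$.
\end{proof}

\begin{lemma}[Brascamp--Lieb]\label{lem:BL}
Let $v$ run over a finite family of nonzero vectors in $\R^r$ with $\sum vv^\top\le I$, and put $\lambda_v:=|v|^2$. For every Borel function $\varphi\ge0$,
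\[
\E\prod_v\varphi(v\cdot G)\le\prod_v\Bigl(\E\,\varphi(\sqrt{\lambda_v}\,G_1)^{1/\lambda_v}\Bigr)^{\lambda_v}.
\]
The same holds with $Z,Z_1$ in place of $G,G_1$.
\end{lemma}

\begin{proof}
The geometric Brascamp--Lieb inequality \cite{Ba,Bar} states that
\[
\int\prod F_n(P_nx)^{\lambda_n}dx\le\prod\Bigl(\int_{V_n}F_n\Bigr)^{\lambda_n}
\]
whenever $F_n\ge0$, $\lambda_n>0$, and the orthogonal projections $P_n$ onto subspaces $V_n$ satisfy $\sum\lambda_nP_n=I$. Take the subspaces $\R v$, respectively $\C v$, and complete the decomposition of $I$ with further lines. Let $F_n$ be the Gaussian density on $V_n$, multiplied by $\varphi(v\cdot x)^{1/\lambda_v}$ on the original subspaces.
\end{proof}

We shall also use four standard facts.

\begin{itemize}
\item[(G1)] (Maurey--Pisier \cite[Theorem 2.2]{Pi}.) Let $f$ be a real $C^1$ function on $\C^r=\R^{2r}$ whose gradient has polynomial growth, and put $f^\circ=f(Z)-\E f(Z)$. For convex $\varphi$ and an independent copy $Z'$ of $Z$, we have $\E\varphi(f^\circ)\le\E\varphi(\frac\pi2\langle\nabla f(Z),Z'\rangle)$, with the real inner product. In particular,
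\[
\|f^\circ\|_8\ll\|\nabla f(Z)\|_8,\qquad\E e^{f^\circ}\le\E e^{|\nabla f(Z)|^2}.
\]
Also $\E e^{2(f^\circ)^2}\le2$ for every Lipschitz $f$ whose Lipschitz constant is at most a small absolute constant.

\item[(G2)] (Hypercontractivity \cite[Chapter 5]{Ja}.) A polynomial $P$ of degree at most four in Gaussian variables satisfies $\|P\|_p\ll p^2\|P\|_2$ for $p\ge2$, and $\|P\|_1\asymp\|P\|_2$.

\item[(G3)] (Bargmann \cite{Bg}.) The map $\mathcal Bf(z):=\E f(G)e^{z\cdot G-z\cdot z/2}$ is an isometry from $L^2(\phi)$ onto the space of entire functions $F$ with $\|F(Z)\|_2<\infty$. For a tensor $A$ of order $p$ it sends $H_A$ to $\langle A,z^{\otimes p}\rangle$, and $\|H_A(G)\|_2^2=p!\|\Sym A\|^2$.

\item[(G4)] (Wick's formula \cite[Chapter 3]{Ja}, and Nourdin--Peccati \cite[\S\S5.1--5.2]{NP}.) The product $H_AH_{A'}$ is the sum, over all partial matchings between the indices of $A$ and those of $A'$, of the Wick polynomials of the contracted tensors. If $A$ is real symmetric of order four and $K=\|H_A(G)\|_2>0$, then $H_A(G)$ can be coupled with a standard normal variable $G_0$ so that
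\[
\E|H_A(G)-KG_0|\ll K^{-1}\max_{1\le p\le3}\|A\otimes_pA\|,
\]
where $\otimes_p$ contracts $p$ pairs of indices.
\end{itemize}

\section{Proof of Propositions \ref{prop:cov} and \ref{prop:cum}}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
Apply Lemma \ref{lem:weil} with $g=\delta^{-1}f_j*\check f_k$ and $s=\delta^{-1}\log(y_j/y_k)$. The bound on $g'$ holds because $f_j$ has total variation $O(1)$. We have
\[
g(0)=1_{j=k},\qquad\hat g(0)=\delta(y_jy_k)^{-1/2}(1+O(\delta)).
\]
For $j\ne k$, the mean value theorem gives $|s|\asymp|t_j-t_k|$ and
\[
\frac1{|s|\sqrt{y_jy_k}}=\frac{1+O(|y_j-y_k|)}{|t_j-t_k|}=\frac1{|t_j-t_k|}+O(\delta).
\]
Hence
\[
\delta^{-1}\Sigma_{jk}=L\,1_{j=k}-\cD_{jk}+O\bigl((1+|t_j-t_k|)^{-2}+\delta+1_{\mathcal P}(s)\bigr).
\]
For fixed $j$, only $O(1)$ values of $k$ give $s\in\mathcal P$. The symmetric matrix of errors therefore has bounded absolute row sums, and so has bounded norm. The row sums of $\cD$ are at most $1+\log r$, and \eqref{eq:spec} follows.
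\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cum}]
Put
\[
\Gamma_{jklm}:=\frac1{\delta^3L}\sum_\gamma w_j(\gamma)w_k(\gamma)\overline{w_l(\gamma)w_m(\gamma)},\qquad P:=\Bigl(\frac\Sigma{\delta L}\Bigr)^{-1/2}.
\]
Then $T=-\frac1{8N}\Sym(P^{\otimes4}\Gamma)$. Apply Lemma \ref{lem:weil} with $g=\delta^{-3}f_j*f_k*\check f_l*\check f_m$ and $s=s_{jklm}$. Since $\delta\ll(1+|s|)^{-1}$, we get
\[
\Gamma_{jklm}-\Omega_{jklm}\ll L^{-1}\bigl((1+|s|)^{-1}+1_{\mathcal P}(s)\bigr).
\]
Square this and sum over the quadruples, grouping $s$ into unit intervals. Lemma \ref{lem:energy} gives $\|\Gamma-\Omega\|\ll\sqrt\cE/L$.

By \eqref{eq:spec}, the spectrum of $\Sigma/(\delta L)$ lies in $[1/10,3]$, where $|x^{-1/2}-1|\ll|x-1|$. So $P$ has bounded norm, and $|(P-I)z|\ll|(\Sigma/(\delta L)-I)z|$ for all $z$. By Proposition \ref{prop:cov}, every column of $P-I$ has norm $O(1/L)$.

When three indices are fixed, $\Omega$ has $O(1)$ nonzero entries. Applying $P-I$ in any one index of $\Omega$ therefore gives a tensor of norm $O(\|\Omega\|/L)$. Telescoping over the four indices yields $\|P^{\otimes4}\Omega-\Omega\|\ll\sqrt\cE/L$, and the proposition follows.
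\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

Let $r\le c_0/\delta$. Both theorems are invariant under invertible linear maps, so we compare $Y:=\Sigma^{-1/2}X$ with $G$. Let $A_\gamma$ be the $r\times2$ matrix $\sqrt2\,\Sigma^{-1/2}(\Re w(\gamma),-\Im w(\gamma))$. From now on, $\gamma$ runs over the positive ordinates with $A_\gamma\ne0$. With independent copies $\theta_\gamma$ of $\theta$,
\[
Y=\sum_\gamma A_\gamma\theta_\gamma,\qquad\sum_\gamma A_\gamma A_\gamma^\top=I.
\]
Thus $z\mapsto(A_\gamma^\top z)_\gamma$ is an isometry. The partial sums of $Y$ are uniformly subgaussian by \eqref{eq:bessel}, so
\begin{equation}\label{eq:F}
F(z):=\E e^{z\cdot Y-z\cdot z/2}=\prod_\gamma\Psi(A_\gamma^\top z)\qquad(z\in\C^r).
\end{equation}
Put $\kappa_\gamma:=\operatorname{tr}A_\gamma A_\gamma^\top=2|\Sigma^{-1/2}w(\gamma)|^2$. By \eqref{eq:w} and \eqref{eq:spec},
\begin{equation}\label{eq:eps}
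\sum_\gamma\kappa_\gamma=r,\qquad\eps:=\max_\gamma\kappa_\gamma\ll\frac{\delta r}{\log(1/\delta r)}.
\end{equation}
We take $c_0$ small enough that $\eps$ is sufficiently small.

Let $v$ run over the nonzero vectors $A_\gamma e_k$, and put $\lambda_v=|v|^2$. By \eqref{eq:design}, we have $\sum vv^\top=I$, and the $\lambda_v$ belonging to one $\gamma$ add up to $\kappa_\gamma$. In particular,
\[
\lambda_v\le\eps,\qquad\sum_v\lambda_v=r,\qquad\sigma:=\sum_v\lambda_v^2\asymp\sum_\gamma\kappa_\gamma^2.
\]
Whenever we use Lemma \ref{lem:BL} for this infinite family, we apply it to the zeros up to a finite height and then use Fatou's lemma.

\begin{lemma}\label{lem:sigma}
We have $r^2/N\ll\sigma\ll\delta r^2/\log(1/\delta r)$. In particular, $\min\{1,\sigma\}\asymp\min\{1,r^2/N\}$.
\end{lemma}

\begin{proof}
The upper bound follows from $\sigma\le r\eps$. For the lower bound, \eqref{eq:spec} gives $\kappa_\gamma\gg|w(\gamma)|^2/(\delta L)$, and $2\sum_\gamma|w(\gamma)|^2=\operatorname{tr}\Sigma\ge r\delta L/2$. By \eqref{eq:w} and the Riemann--von Mangoldt formula, the zeros $\gamma>H/\delta$ contribute $O(r\delta H^{-1}\log(H/\delta))$ to this sum. So for a large constant $H$ we have $\sum_{\gamma\le H/\delta}\kappa_\gamma\gg r$. This sum has $O(N)$ terms, and Cauchy--Schwarz gives the lower bound. The last assertion holds because $\log(1/\delta r)\asymp L$ for $r\le\sqrt N$.
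\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $b\in\R^r$ put $b_\gamma=A_\gamma^\top b$ and
\[
\Pi(b):=\prod_\gamma e^{|b_\gamma|^2/2}\omega_\beta(b_\gamma)\ge1.
\]
By the AM--GM inequality, $\omega_\beta(b_\gamma)\le\prod_k\omega_{\beta/3}(e_k\cdot b_\gamma)$. Take $\varphi(t)=e^{t^2/2}\omega_{\beta/3}(t)$ and $\alpha=\beta/(3\lambda)$. For small $\lambda$,
\[
\E\varphi(\sqrt\lambda G_1)^{1/\lambda}=\frac1{\sqrt{2\pi}}\int\omega_\alpha(t)\,dt=\frac{\sqrt\alpha\,\Gamma(\alpha-\frac12)}{\Gamma(\alpha)}=1+O(\lambda).
\]
Lemma \ref{lem:BL} now gives $\E\Pi(G)\le e^{C\sigma}$.

By \eqref{eq:bessel}, for $a,b\in\R^r$ we have
\[
|\E e^{(a+ib)\cdot Y}|\le e^{|a|^2/2-|b|^2/2}\,\Pi(b),
\]
which is integrable in $b$. Hence $Y$ has a continuous density $p_Y$, and Fourier inversion gives
\[
e^{a\cdot y}p_Y(y)\le\phi(0)e^{|a|^2/2}\,\E\Pi(G).
\]
Taking $a=y$, we find $p_Y\le e^{C\sigma}\phi$. This proves \eqref{eq:dom}.

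Next, Fourier inversion and Lemmas \ref{lem:major} and \ref{lem:BL} give
\begin{equation}\label{eq:peak}
\frac{\sup p_Y}{\phi(0)}\le\E|F(iG)|\le\prod_v\Bigl(1-\tfrac38\lambda_v+O(\lambda_v^2)\Bigr)^{\lambda_v}\le e^{-\sigma/4}.
\end{equation}
Therefore $1-e^{-\sigma/4}\le\sup|p_Y-\phi|/\phi(0)\le1$.

It remains to prove the upper bound $O(\sigma)$ when $\sigma\le1$. Put $J(b)=\sum_\gamma|b_\gamma|^4$. If $J(b)\le c$, then $F(ib)-1\ll J(b)$ by \eqref{eq:taylor}. Otherwise $|F(ib)-1|\le\Pi(b)+1\le\Pi(b)-1+O(J(b))$. As $\E J(G)\ll\sigma$, we obtain
\[
\frac{\sup|p_Y-\phi|}{\phi(0)}\le\E|F(iG)-1|\le e^{C\sigma}-1+O(\sigma)\ll\sigma.
\]
With Lemma \ref{lem:sigma}, this proves \eqref{eq:sup}.
\end{proof}

\section{Proof of Theorem \ref{thm:tv}}

We keep the notation of Section \ref{sec:local}. Until the final proof of this section we assume
\begin{equation}\label{eq:hyp}
r\le\delta^{-4/5},\qquad r\eps^3\le c_1,
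\end{equation}
where $c_1$ is a small absolute constant. Then $\eps\ll r/N$ by \eqref{eq:eps}. With $T$ as in Proposition \ref{prop:cum}, put
\[
Q(z):=\langle T,z^{\otimes4}\rangle=-\frac1{16}\sum_\gamma q(A_\gamma^\top z)^2=-\frac18\sum_v(v\cdot z)^4.
\]
The second equality holds because $q(A_\gamma^\top z)=2|z\cdot\Sigma^{-1/2}w(\gamma)|^2$ for real $z$, and the third is \eqref{eq:design}. Inside norms and expectations, functions on $\C^r$ are evaluated at $Z$. We write
\[
u_\gamma:=A_\gamma^\top Z,\qquad W:=H_T(G),\qquad K:=\sqrt{24}\,\|T\|=\|W\|_2=\|Q\|_2.
\]

We first approximate $F$ in $L^2$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For a small absolute constant $\eta$, put
\[
h(u):=\chi(|u|/\eta)\log\Psi(u),\qquad S(z):=\sum_\gamma h(A_\gamma^\top z).
\]
By \eqref{eq:taylor}, we have $|h(u)|\le|u|^2/2$, and the second real derivatives of $h$ are $O(\eta^2)$ with a constant independent of $\eta$. The series for $S$ converges locally uniformly with two derivatives. By the isometry, the Hessians of $\Re S$ and $\Im S$ have norm $O(\eta^2)$.

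\begin{lemma}\label{lem:S}
If $\eta$ is fixed small enough, then $\|S-Q\|_8\ll\eps^2\sqrt r$ and $\E e^{4|S|}\ll e^{CK^2}$.
\end{lemma}

\begin{proof}
The law of $u_\gamma$ is invariant under multiplication by complex numbers of modulus one. The functions $\log\Psi$ and $q^2$ are holomorphic and vanish at $0$, and the cutoff is radial. Hence $\E S=\E Q=0$.

The function $h_1=h+q^2/16$ satisfies $|\nabla h_1(u)|\ll_\eta|u|^5$ for all $u$. By the isometry,
\[
|\nabla(S-Q)|^2\le\sum_\gamma|\nabla h_1(u_\gamma)|^2\ll_\eta\sum_\gamma|u_\gamma|^{10}.
\]
The $L^4$-norm of the last sum is $O(\sum\kappa_\gamma^5)=O(r\eps^4)$, so (G1) gives the first claim. Since $Q$ has degree four, $\|\nabla Q\|_2\ll K$. Thus $\E|\nabla S|^2\ll_\eta K^2+1$.

Let $f$ be one of $\pm8\Re S$, $\pm8\Im S$. The function $|\nabla f|$ is $O(\eta^2)$-Lipschitz. For small $\eta$, (G1) gives
\[
\E e^f\le\E e^{|\nabla f|^2}\le e^{2(\E|\nabla f|)^2}\,\E e^{2(|\nabla f|-\E|\nabla f|)^2}\ll e^{CK^2}.
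\]
Finally, $e^{4|S|}$ is at most the sum of the four functions $e^f$.
\end{proof}

The functions $F$ and $e^S$ differ only when some $u_\gamma$ is large. This event is rare, but on it $|F|^2$ may almost cancel the Gaussian weight. The next lemma overcomes this difficulty.

\begin{lemma}\label{lem:bad}
We have $\|F-e^S\|_2\ll e^{CK^2-c/\eps}$.
\end{lemma}

\begin{proof}
Let $\nu:=\#\{\gamma:|u_\gamma|>\eta\}$ and $V:=\max_\gamma|u_\gamma|^2$. If $\nu=0$, then $F=e^S$.

Each $|u_\gamma|^2/\kappa_\gamma$ is a convex combination of two standard exponential variables, so $\E e^{|u_\gamma|^2/(2\kappa_\gamma)}\le2$. Therefore
\[
\E\,e^{V/(4\eps)}1_{\nu\ge1}\le2\sum_\gamma e^{-\eta^2/(4\kappa_\gamma)}\ll e^{-\eta^2/(8\eps)}\sum_\gamma\kappa_\gamma\ll e^{-c/\eps},
\]
as $r\le\eps^{-3}$. By Cauchy--Schwarz and Lemma \ref{lem:S},
\begin{equation}\label{eq:few}
\E\,e^{2\Re S+V/(8\eps)}1_{\nu\ge1}\ll e^{CK^2-c/\eps}.
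\end{equation}
This bounds $\E|e^S|^21_{\nu\ge1}$. By \eqref{eq:bessel}, we have $|\Psi(u)|^2\le e^{|u|^2}\le e^{2\Re h(u)+2|u|^2}$. Using this for the $\nu$ large vectors gives $|F|^2\le e^{2\Re S+2\nu V}$. So \eqref{eq:few} also bounds the contribution of $1\le\nu\le1/(16\eps)$ to $\E|F|^2$.

For larger $\nu$ we use Lemmas \ref{lem:major} and \ref{lem:BL}, which give
\[
\E\,|F|^2\exp\Bigl(c\sum_\gamma\min\{1,|u_\gamma|^6\}\Bigr)\le\exp\Bigl(C\sum_v\lambda_v^3\Bigr)\le e^{Cr\eps^2}.
\]
Hence
\[
\E|F|^21_{\nu>1/(16\eps)}\le\exp\Bigl(Cr\eps^2-\frac{c\eta^6}{16\eps}\Bigr).
\]
If $c_1$ in \eqref{eq:hyp} is small enough, the right side is at most $\exp(-c\eta^6/(32\eps))$.
\end{proof}

Next we invert the Bargmann transform on powers of $Q$. Let $W_n:=H_{T^{\otimes n}}(G)$, which corresponds to $Q^n$ under (G3), and let $\He_n$ be the monic Hermite polynomials. For an integer $M\ge2$, write $\Xi:=(M(2+K))^{CM}$, where $C$ may again change from line to line.

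\begin{lemma}\label{lem:wick}
There is a coupling with $\E|W-KG_0|\ll\eps$. For $n\le M$,
\[
\|W_n-K^n\He_n(W/K)\|_1\le\Xi\eps.
\]
\end{lemma}

\begin{proof}
Let $A$ be a real tensor of order $p\ge1$. Since $|v|^2\le\eps$ and $\sum vv^\top=I$,
\[
\sum_v\langle A,v^{\otimes p}\rangle^2\le\eps^{p-1}\sum_v\|A\otimes_1v\|^2=\eps^{p-1}\|A\|^2.
\]
We have $T=-\frac18\sum v^{\otimes4}$. So if $A,A'$ have orders $p$ and $4-p$ with $1\le p\le3$, then Cauchy--Schwarz gives $|\langle T,A\otimes A'\rangle|\le\eps\|A\|\|A'\|$. Viewed as an $r^p\times r^{4-p}$ matrix, $T$ thus has operator norm at most $\eps$. Hence
\begin{equation}\label{eq:contr}
\|T\otimes_pT\|\le\eps\|T\|\qquad(1\le p\le3),
\end{equation}
and the first claim follows from (G4).

Now expand $WW_n$ by Wick's formula. There are at most $(4n+1)^4$ matchings. The empty matching gives $W_{n+1}$. The $24n$ matchings that join all four indices to a single copy of $T$ give $nK^2W_{n-1}$ in total.

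In every other matching, some copy of $T$ receives exactly $p\in\{1,2,3\}$ indices. We perform that contraction first, using \eqref{eq:contr}. We then contract with the other copies, using Cauchy--Schwarz. The resulting tensor has order at most $4n+2$ and norm at most $\eps K^n$. Thus
\[
WW_n=W_{n+1}+nK^2W_{n-1}+R_n,\qquad\|R_n\|_2\le\Xi\eps\quad(1\le n<M).
\]
The polynomials $K^n\He_n(W/K)$ satisfy the same recurrence without $R_n$, and agree with $W_n$ for $n=0,1$. By induction,
\[
|W_n-K^n\He_n(W/K)|\le(1+|W|+MK^2)^n\sum_{1\le j<M}|R_j|.
\]
Cauchy--Schwarz and (G2) complete the proof.
\end{proof}

\begin{lemma}\label{lem:tv}
Let $d=d(\delta,\bt)$. If $K\le1$, then
\begin{equation}\label{eq:first}
d=\tfrac12\E|W|+O(K^2+\eps^2\sqrt r).
\end{equation}
For every $K$ and every integer $M\ge2$,
\begin{equation}\label{eq:all}
d=\erf(K/\sqrt8)+O\bigl(e^{CK^2}(2^{-M}+\Xi\sqrt\eps)\bigr).
\end{equation}
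\end{lemma}

\begin{proof}
By Lemmas \ref{lem:S} and \ref{lem:bad}, $\|F\|_2<\infty$. By (G3), $F=\mathcal B\mathcal R$ for some $\mathcal R\in L^2(\phi)$. Taking $z$ purely imaginary in \eqref{eq:F} shows that $\mathcal R\phi$ and $p_Y$ have the same Fourier transform. So $\mathcal R=p_Y/\phi$ and $2d=\E|\mathcal R(G)-1|$.

Note that $e^{-c/\eps}\ll\eps^2\sqrt r\le\sqrt\eps$. If $K\le1$, then Lemma \ref{lem:S} and (G2) give
\[
\|e^S-1-S\|_2\le\|S\|_8^2\,\|e^{|S|}\|_4\ll(K+\eps^2\sqrt r)^2.
\]
Hence $\|\mathcal R(G)-1-W\|_2=\|F-1-Q\|_2\ll K^2+\eps^2\sqrt r$, which proves \eqref{eq:first}.

In general, we have the pointwise bound
\[
\Bigl|e^S-\sum_{n=0}^M\frac{Q^n}{n!}\Bigr|\le2^{-M}e^{2|S|}+|S-Q|\bigl(e^{|S|}+(1+|Q|)^M\bigr).
\]
Let $\Delta:=e^{CK^2}(2^{-M}+\Xi\sqrt\eps)$. By H\"older's inequality, Lemmas \ref{lem:S} and \ref{lem:bad}, (G2) and (G3),
\[
\Bigl\|\mathcal R(G)-\sum_{n=0}^M\frac{W_n}{n!}\Bigr\|_2=\Bigl\|F-\sum_{n=0}^M\frac{Q^n}{n!}\Bigr\|_2\ll\Delta.
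\]
Put $\mathcal H(x):=\sum_{n=1}^MK^n\He_n(x/K)/n!$. Lemma \ref{lem:wick} gives $2d=\E|\mathcal H(W)|+O(\Delta)$.

The coefficients of $\mathcal H$ are bounded by $\Xi$, so
\[
|\mathcal H(x)-\mathcal H(x')|\le\Xi|x-x'|^{1/2}(1+|x|+|x'|)^M.
\]
By the coupling of Lemma \ref{lem:wick}, Cauchy--Schwarz and (G2), we may replace $W$ by $KG_0$ at a cost $O(\Xi\sqrt\eps)$. The generating function of the Hermite polynomials gives
\[
\|e^{KG_0-K^2/2}-1-\mathcal H(KG_0)\|_2^2=\sum_{n>M}\frac{K^{2n}}{n!}\le4^{-M}e^{4K^2}.
\]
Finally, $\frac12\E|e^{KG_0-K^2/2}-1|$ is the total variation distance between $\mathcal N(K,1)$ and $\mathcal N(0,1)$, which is $\erf(K/\sqrt8)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Now let $\bt$ be any admissible vector, and put $\cK:=\sqrt\cE/(8N)$.

Suppose first that $\cK^2\le2\log L$. By \eqref{eq:energy}, $\delta r^4\ll N^2\log L$. Hence $r\le\delta^{-4/5}$, and
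\[
r\eps^3\ll\frac{r^4}{N^3}\ll\frac{\log L}{\delta N}=\frac{\log L}L.
\]
So \eqref{eq:hyp} holds. Proposition \ref{prop:cum} gives $K/\sqrt8=(1+O(1/L))\cK$. As $\erf$ is concave on $[0,\infty)$,
\begin{equation}\label{eq:KK}
\erf(K/\sqrt8)=(1+O(1/L))\erf\cK.
\end{equation}

\emph{Case 1: $\cE\le\delta^{-2}$.} Here $K\ll1/L$. Also, by \eqref{eq:energy},
\[
\eps^2\sqrt r\ll\frac{r^{5/2}}{N^2}=\frac{r^2\sqrt\delta}N\cdot\frac{\sqrt{\delta r}}L\ll\frac KL.
\]
So \eqref{eq:first} gives $d=\frac12\E|W|+O(K/L)$. By (G2) we have $\E|W|\asymp K$, which proves \eqref{eq:order}. By Proposition \ref{prop:cum} we have $\|W+H_\Omega(G)/(8N)\|_2\ll K/L$, which proves \eqref{eq:small}. By Lemma \ref{lem:wick},
\[
\tfrac12\E|W|=\frac K{\sqrt{2\pi}}+O(\eps)=\erf(K/\sqrt8)+O\Bigl(K^3+\frac rN\Bigr),
\]
which with \eqref{eq:KK} proves \eqref{eq:erf}.

\emph{Case 2: $\cE>\delta^{-2}$ and $\cK^2\le2\log L$.} Take $M=\lceil\sqrt L\rceil$ in \eqref{eq:all}. Then $e^{CK^2}=L^{O(1)}$, $\Xi=e^{O(\sqrt L\log L)}$ and $\eps\ll e^{-L/5}$. The error is therefore $O(L^{-2})$. Since $\cK>1/(8L)$, we get $d=(1+O(1/L))\erf\cK$.

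\emph{Case 3: $\cK^2>2\log L$.} By Lemma \ref{lem:energy}, deleting one interval lowers $\cE$ by $O(r^2)$, and hence lowers $\cK^2$ by $O(L^{-2})$. Deleting intervals one at a time, we reach a subfamily whose value of $\cK^2$ lies in $[\log L,2\log L]$. By Case 2, its distance is $1-O(1/L)$. Passing to a marginal cannot increase total variation distance. So $d=1-O(1/L)=(1+O(1/L))\erf\cK$.
\end{proof}

\section{Proof of corollaries}

\begin{proof}[Proof of Corollary \ref{cor:consec}]
Here $y_j=1+(j-\frac12)\delta$. The $r^2$ numbers $\delta^{-1}\log(y_jy_k)$ lie in $[0,2r]$, so the proof of Lemma \ref{lem:energy} gives $\cE\asymp r^3$. The first claim follows from \eqref{eq:order}.

Now let $r\sim\lambda N^{2/3}$, so that $\delta r\to0$ and $\delta r^2/L\to\infty$. Since $302/(945\cdot64)=151/30240$, it suffices by \eqref{eq:erf} to show that $\cE\sim\frac{302}{945}r^3$.

If $\Omega_{jklm}\Omega_{jlkm}\ne0$, then $|k-l|\ll1$, which leaves $O(r^2)$ quadruples. The other cross terms are similar, so $\cE=\|\Omega\|^2+O(r^2)$.

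Let $\tau$ be the fourfold convolution of $1_{[-1/2,1/2]}$. The bounded functions $u\mapsto f_j(\log y_j+\delta u)$ tend to $1_{[-1/2,1/2]}$ in $L^1$, uniformly in $j$. Hence $\Omega_{jklm}=\tau(s_{jklm})+o(1)$ uniformly. We also have
\[
\frac{y_jy_k}{y_l}=1+(m^*-\tfrac12)\delta,\qquad m^*:=j+k-l+\frac{\delta(j-l)(k-l)}{y_l},
\]
so that $s_{jklm}=(1+o(1))(m^*-m)$.

The function $\Theta(x):=\sum_{m\in\mathbb Z}\tau(x-m)^2$ is Lipschitz with period one. The sum $\sum_m\Omega_{jklm}^2$ is always bounded. It equals $\Theta(m^*)+o(1)$ if $6\le m^*\le r-5$, and vanishes if $m^*\notin[-5,r+5]$. As $m^*=j+k-l+o(r)$,
\[
\|\Omega\|^2=\sum_{\substack{1\le j,k,l\le r\\1\le j+k-l\le r}}\Theta\bigl(\alpha_{jl}(k-l)\bigr)+o(r^3),\qquad\alpha_{jl}:=\frac{\delta(j-l)}{y_l}.
\]
The terms with $|j-l|<r/L$ contribute $o(r^3)$. For each other pair $(j,l)$, the variable $k$ runs over an interval, and we compare the sum with an integral. This replaces $\Theta$ by its mean, with an error $O(r|\alpha_{jl}|+1/|\alpha_{jl}|)=o(r)$. There are $(2r^3+r)/3$ triples, and
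\[
\int_0^1\Theta=\int\tau^2=\frac1\pi\int_{-\infty}^\infty\Bigl(\frac{\sin x}x\Bigr)^8dx=\frac{151}{315}.
\]
Thus $\cE\sim\frac23\cdot\frac{151}{315}r^3$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thresholds}]
By Theorem \ref{thm:tv}, it suffices to show that both bounds in \eqref{eq:energy} are attained up to constants. Consecutive intervals attain the upper bound.

For the lower bound, choose $r$ of $n=\lfloor1/\delta\rfloor$ consecutive intervals uniformly at random. Among all $n$ intervals there are $O(n^3)$ quadruples with $|s_{jklm}|\le1$. Each one with distinct indices is retained with probability at most $(r/n)^4$. In any family of $r$ intervals, only $O(r^2)$ such quadruples have a repeated index, since an index that occurs once is determined by the others up to $O(1)$ choices. Hence some choice has $\cE\ll r^2+\delta r^4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:race}]
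We may assume that $r$ is large. By Proposition \ref{prop:cov}, the matrix $\cC-I+\cD/L$ has norm $O(1/L)$. The eigenvalues $1+\xi_j$ of $\cC$ satisfy $1+\xi_j\gg1/L$, $\sum\xi_j=0$ and $\sum\xi_j^2\ll r/L^2$. Hence
\[
\log\det\cC\ge\sum_j\Bigl(\xi_j-\frac{\xi_j^2}{1+\xi_j}\Bigr)\ge-\frac{Cr}L.
\]
The sum $\sum_{m\ge2}\max\{m-n,0\}/(m^3-m)$ equals $1/(2n)$ for integers $n\ge1$, and $3/4$ for $n=0$. Extending $x\in\R^r$ by zeros, we therefore have
\[
\mathcal Q(x):=x\cdot\cD x+\tfrac34|x|^2=\sum_{m\ge2}\frac1{m^3-m}\sum_{a\in\mathbb Z}(x_{a+1}+\dots+x_{a+m})^2\ge0.
\]
Since $\cC^{-1}\ge2I-\cC$, we get $x\cdot\cC^{-1}x\ge(1-C/L)|x|^2+\mathcal Q(x)/L$. Let $G^*$ be the decreasing rearrangement of $G$. Rescaling $x$ gives
\[
\int_{x_1>\dots>x_r}\phi_\cC\le\frac{e^{Cr/L}}{r!}\,\E e^{-\mathcal Q(G^*)/(2L)}.
\]

As $\mathbb P(G_1>1)>1/8$, Hoeffding's inequality shows that, outside an event of probability $O(e^{-cr})$, we have $G_j^*\ge1$ for all $j\le r/8$. In that case
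\[
\mathcal Q(G^*)\ge\frac r{16}\sum_{2\le m\le r/16}\frac1m\gg r\log r.
\]
The integral is thus $O(e^{-cr\log r/L}/r!)$, where $c$ does not depend on the small constant $c_0$.

It remains to apply \eqref{eq:dom}. If $c_0$ is small, then $C\delta r/\log(1/\delta r)\le c\log r/(2L)$. Indeed, for $r\le\delta^{-1/2}$ the left side is $O(\sqrt\delta)$. For larger $r$, the left side is at most $Cc_0$ and the right side is at least $c/4$.
\end{proof}

\section{Open questions}

Theorem \ref{thm:tv} settles the range and the rate of the Gaussian law in total variation for intervals in $[x/2,2x]$. Like \cite[Theorems 3.1 and 3.2]{Le}, it assumes RH and LI and takes the limit in $x$ first. We have not weakened these hypotheses. The obstruction that we found comes from a fourth moment. Can the failure of the Gaussian law for many intervals be proved under RH alone? Is there a similar transition, for a suitable class of test sets, when the intervals have length $x^{a}$ with $0<a<1$?

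\end{document}
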